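\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\PP{\mathbf{P}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title[Sharp Landau Theorems for Holomorphic Curves]
{Sharp Landau theorems for holomorphic curves and extremal discs in
hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge2$ and $k\ge3$, we find the best constant in Dufresnoy's theorem, and all extremal maps, for a family of symmetric arrangements of $kn$ hyperplanes in general position in $\PP^n$. The extremals uniformize a punctured line, along which we compute the Kobayashi metric exactly. Conversely, a line can carry an extremal disc only if $n$ divides the number of hyperplanes. For an arbitrary arrangement of at least $2n+1$ hyperplanes in general position, we prove a Landau inequality whose two leading terms are sharp. The second term is absent in dimension one.
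\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$ and $q\ge 2n+1$ hyperplanes $H_1,\dots,H_q$ of $\PP^n$ in general position, so that at most $n$ of them pass through any point. A point on exactly $n$ of them is a \emph{vertex}. We write $\Omega$ for the complement of the hyperplanes, and call a holomorphic map from the unit disc $\DD$ to $\Omega$ a \emph{disc in} $\Omega$. Dufresnoy \cite{Duf} proved that
$$
K=\sup_f f^\#(0),\qquad\text{where}\quad f^\#=\frac{\|f\wedge f'\|}{\|f\|^2},
$$
is finite, the supremum being over all discs in $\Omega$. Cherry and Eremenko \cite{CE} bounded $K$ explicitly.

The number $1/K$ is the infimum of the ratio of the Royden function
$$
F_\Omega(\mathbf v)=\inf\{1/R:\ R>0,\ f'(0)=R\mathbf v\text{ for some disc $f$ in }\Omega\}
$$
to the Fubini-Study metric. A disc is \emph{extremal} if $F_\Omega(f'(0))=1$. In particular, a disc with $f^\#(0)=K$ is extremal. In \cite[\S8]{CE}, Cherry and Eremenko raise the problem of locating the minimum of this ratio for symmetric arrangements. Our main theorem solves it for a family of arrangements in each dimension.

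\begin{theorem}\label{main}
Let $n\ge2$ and $k\ge3$. There is $\eps_0>0$ with the following property. Let $0<\eps<\eps_0$, and let $f\colon\DD\to\PP^n$ be holomorphic and omit the $kn$ hyperplanes in general position
$$
X_0+wX_1+\dots+w^nX_n=0,\qquad\text{where}\quad (w^n-1)^k=\eps^k(w^n+1)^k.
$$
Then
$$
f^\#(0)\le\frac{R_k}{\eps},\qquad
R_k=\frac{\Gamma(1+\frac1k)\,\Gamma(\frac12-\frac1k)}{\Gamma(1-\frac1k)\,\Gamma(\frac12+\frac1k)}.
$$
Equality holds if and only if $f(0)=[1:0:\dots:0:1]$ and $f$ is a universal covering of the $k$-punctured line $\Omega\cap\{X_1=\dots=X_{n-1}=0\}$.
\end{theorem}

Behind this is an exact computation of the Royden function.

\begin{theorem}\label{geodesic}
Let $n\ge2$, and let $Z$ be any Riemann sphere with $k\ge3$ punctures. There are $kn$ hyperplanes in general position in $\PP^n$, and a line meeting their complement in a curve $L\cong Z$, such that $F_\Omega=F_L$ on all vectors tangent to $L$. This persists when the hyperplanes are slightly moved, provided their intersections with the line stay fixed.
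\end{theorem}

All punctures of these lines are vertices. This turns out to be necessary, and not only for lines.

\begin{theorem}\label{obstruction}
Let $\Omega$ be the complement of any $q\ge2n+1$ hyperplanes in general position. Let $\iota$ be a non-constant holomorphic map from a compact Riemann surface $\overline\Sigma$ to $\PP^n$, with $\Sigma=\iota^{-1}(\Omega)$ non-empty. If $\iota$ sends some point of $\overline\Sigma\setminus\Sigma$ to a point that is not a vertex, then $F_\Omega(\iota_*\mathbf v)<F_\Sigma(\mathbf v)$ for every non-zero vector $\mathbf v$ tangent to $\Sigma$.
\end{theorem}

\begin{cor}\label{divides}
Let $n\ge2$ and $q\ge2n+1$. There is an arrangement of $q$ hyperplanes in general position in $\PP^n$ with an extremal disc contained in a line if and only if $n$ divides $q$.
\end{cor}

For example, the complement of $2n+1$ hyperplanes in general position always contains thrice-punctured lines, but the modular functions uniformizing them are never extremal.

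The same phenomenon changes the shape of Landau's inequality. Let $H_j$ also denote a defining linear form, with $\|H_1\|=1$, and put
$$
u=\log\frac{\|f\|}{|H_1\circ f|}\ge0 .
$$
In dimension one, the theorem of Hayman \cite{Hay}, Hempel \cite{Hem} and Jenkins \cite{Jen} gives $|\nabla u(0)|\le2u(0)+C$. For $n\ge2$ this fails for every arrangement. To state the correct inequality, let
$$
T(r,g)=\int_0^{2\pi}\log\frac{\|g(re^{is})\|}{\|g(0)\|}\frac{ds}{2\pi},
\qquad
\theta=\limsup_{r\to1}\ \sup_g\frac{T(r,g)}{\log(1/(1-r))},
$$
where $g$ runs over the holomorphic maps $\DD\to H_1$ that omit $H_2,\dots,H_q$.

\begin{theorem}\label{twoterm}
For any $q\ge2n+1$ hyperplanes in general position in $\PP^n$, $n\ge2$, the discs in $\Omega$ satisfy
$$
|\nabla u(0)|\le2u(0)+(2\theta+o(1))\log u(0)\qquad\text{as }u(0)\to\infty,
$$
and $2\theta$ cannot be replaced by a smaller number. We have $1/(q-2n+1)\le\theta<\infty$. If $n=2$, then $\theta=1/(q-3)$.
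\end{theorem}

In dimension one the extremal discs are the universal coverings. Sharp constants for symmetric sets were derived from this by Bonk and Cherry \cite{BC1}, \cite{BC2}; see also Kraus and Roth \cite{KR}. In higher dimensions, $F_\Omega$ is known for certain arrangements that are not in general position. Products of punctured planes are examples, as is the braid arrangement, by Royden's theorem on the Teichm\"uller metric \cite{Roy}. We know of no earlier exact value of $K$ or $F_\Omega$ in Dufresnoy's setting with $n\ge2$.

The usual way to prove that a disc is extremal is to find a holomorphic retraction, as in Lempert's theory \cite{Lem}. That is impossible here, because $\pi_1(\Omega)$ is abelian and $\pi_1(L)$ is not. The complements in Theorem~\ref{main} are symmetric powers of punctured spheres, whose hyperbolicity is discussed by Zwonek \cite{Zwo}. By a theorem of Demailly, Lempert and Shiffman \cite{DLS}, $F_\Omega$ is the infimum of the Royden functions of algebraic curves, and Theorem~\ref{obstruction} is an obstruction to attaining this infimum.

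Two limitations should be stated. Our $\eps_0$ comes from a compactness argument and is not explicit. Also, the value of $K$ for $2n+1$ hyperplanes remains unknown.

Theorems~\ref{main} and~\ref{geodesic} have two ingredients. The first is a compactness lemma for a degenerating arrangement. It uses the potential theory of Eremenko and Sodin \cite{ES}, and it needs the logarithmic dependence on the hyperplanes found in \cite{CE}. The second is a maximum principle in the manner of Ahlfors \cite{Ahl}, applied on the space of all discs, with a penalty for leaving the line. It turns an asymptotic estimate into an exact one. The discs constructed for Theorems~\ref{obstruction} and~\ref{twoterm} use a device of Poletsky \cite{Pol} and of Forstneri\v c and Globevnik \cite{FG}, in which a high power of the variable cancels the pole of a Laurent approximation.

Section~\ref{spheres} collects facts in one variable. Sections~\ref{compact} and~\ref{schwarz} supply the two ingredients, and the latter ends with Theorem~\ref{geodesic}. Theorem~\ref{obstruction} is proved in Section~\ref{enlarge}, and the Landau theorems in Section~\ref{landau}.

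\section{Punctured Spheres and the Hyperbolic Laplacian}\label{spheres}

The variable in $\DD$ is $t$, and $\Delta=(1-|t|^2)^2\partial_t\partial_{\bar t}$ is the Laplacian of the metric of curvature $-1$. Put
$$
\varphi_t(s)=\frac{s+t}{1+\bar ts},\qquad A(r)=\log\frac1{1-r^2},
$$
so that $\Delta A(|t|)=1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $E\subset\PP^1$ consist of $k\ge3$ points, and let $\rho$ be the density of the complete metric of curvature $-1$ on $Z=\PP^1\setminus E$. At a finite point $a\in E$,
\begin{equation}\label{cusp}
\rho(\xi)\sim\frac1{|\xi-a|\log(1/|\xi-a|)}.
\end{equation}
For a holomorphic map $\xi$ from an open subset of $\DD$ to $Z$, set
$$
V[\xi]=\log\left(\tfrac12(1-|t|^2)\rho(\xi)|\xi'|\right).
$$
If $\xi$ is defined on all of $\DD$, then $V[\xi]\le0$, with equality at a point only for universal coverings. For non-constant $\xi$ we have, as distributions,
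\begin{equation}\label{liouville}
\Delta V[\xi]\ge e^{2V[\xi]}-1\ge2V[\xi].
\end{equation}

\begin{lemma}\label{growth}
A universal covering $\lambda\colon\DD\to Z$ satisfies $(k-2)T(r,\lambda)\ge A(r)-C$. For $0<\delta<1$, all holomorphic $g\colon\DD\to Z$ satisfy $(k-2-\delta)T(r,g)\le A(r)+C_\delta$.
\end{lemma}

\begin{proof}
A M\"obius transformation changes $T$ by a bounded amount, so let $E=\{a_1,\dots,a_{k-1},\infty\}$. Then $\rho(\xi)\le C(1+|\xi|)^{k-2}/\prod|\xi-a_j|$. The functions $\log|\lambda'|$ and $\log|\lambda-a_j|$ are harmonic, so averaging $V[\lambda]=0$ over a circle gives the first claim.

The hyperbolic area of $Z$ is $2\pi(k-2)$. Take a smooth, compactly supported, non-negative form of mass $2\pi(k-2-\delta)$ that is at most the hyperbolic area form. It differs from a multiple of the Fubini-Study form by $dd^c$ of a smooth function. Jensen's formula and the Schwarz lemma now give the second claim.
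\end{proof}

Call $E\subset\CC^*$ \emph{rigid} if any two universal coverings $\DD\to Z$ with the same zeros are proportional.

\begin{lemma}\label{rigid}
Every $E$ is M\"obius equivalent to a rigid set. The set of $k$-th roots of unity is rigid, and for it $\rho(0)=2/R_k$ and $\nabla\rho(0)=0$.
\end{lemma}

\begin{proof}
Move a common zero of two coverings to the origin. The coverings then differ by a rotation of $\DD$, which must preserve the set of zeros. Suppose that $0\in Z$ is very close to a puncture. Then the two other zeros nearest to the origin are its images under a parabolic deck transformation and its inverse. The three points lie on a horocycle and not on a geodesic, so the rotation is trivial.

For the roots of unity, take the covering $\lambda$ that maps a regular ideal $k$-gon $\Pi$ centered at $0$ conformally onto $\DD$, with $\lambda(0)=0$. Reflections of $\Pi$ tile the disc, and the zeros are the centers of the tiles obtained by an even number of reflections. Send a boundary point $p$ to $\infty$ in the upper half-plane. If $p$ is not a corner of a tile, then reflecting the tile in its top side raises its center.

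If $p$ is a corner of $\Pi$, finitely many such reflections take any tile to a tile with corner $p$, and the centers of those all have the same height. If $p$ is not a corner of $\Pi$, reflect $\Pi$ in its top side, and then the new tile in its top side or in a vertical side. This gives a zero higher than the center of $\Pi$. Thus the corners of $\Pi$ are exactly the points $p$ for which the open horodisc at $p$ with the origin on its boundary contains no zero. Our rotation therefore permutes the corners, and so it commutes with $\lambda$.

By symmetry $\nabla\rho(0)=0$. The inverse of $\lambda|_\Pi$ is a constant multiple of the Schwarz triangle function
$$
\xi\,\frac{{}_2F_1(\frac12+\frac1k,\frac12;1+\frac1k;\xi^k)}{{}_2F_1(\frac12-\frac1k,\frac12;1-\frac1k;\xi^k)}.
$$
As $s\to1^-$ we have ${}_2F_1(a,b;a+b;s)\sim\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\log\frac1{1-s}$, so this function tends to $R_k$ as $\xi\to1^-$. Hence $|\lambda'(0)|=R_k$.
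\end{proof}

The next lemma is an infinitesimal form of the fact that a self-map of $\DD$ with two fixed points is the identity; compare Berkson and Porta \cite{BP}. The expression in it is half the hyperbolic divergence of the vector field $\beta$.

\begin{lemma}\label{field}
If $\beta$ is holomorphic in $\DD$, has two distinct zeros, and satisfies
$$
\re\left(\beta'+\frac{2\bar t\beta}{1-|t|^2}\right)\le0,
$$
then $\beta\equiv0$.
\end{lemma}

\begin{proof}
By invariance we may assume $\beta=tp(t)$. With $r=|t|$, the hypothesis says that $r(1-r^2)^{-1}\re p$ is non-increasing along each radius. So $\re p\le0$. Since $p$ has a zero, $p\equiv0$.
\end{proof}

\begin{lemma}\label{super}
Let $m\ge0$. Let $h\ge0$ be smooth near $|t|\le r$, except for finitely many logarithmic poles away from $0$, and suppose that $\Delta h\le3h-2m$ as distributions. Then $m$, and the means of $h$ over the circles $|t|=s\le r$, are at most $C_rh(0)$.
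\end{lemma}

\begin{proof}
Let $\phi$ be the radial solution of $\Delta\phi=3\phi$ with $\phi(0)=1$; it is strictly increasing. Let $\bar h(s)$ be the circular mean, and put $g=\bar h-2m/3$. Then $\Delta g\le3g$, so $s(g'\phi-g\phi')$ is non-increasing. It vanishes at $0$, and hence $g\le g(0)\phi$. This means that $\bar h+\frac23m(\phi-1)\le h(0)\phi$.
\end{proof}

\section{Compactness for a Degenerating Arrangement}\label{compact}

We use homogeneous coordinates $z=(z_0,\dots,z_n)$, and define $x$ and $y=(y_1,\dots,y_{n-1})$ by
$$
z_j=x+\sum_{s=1}^{n-1}\omega^{js}y_s,\qquad1\le j\le n,\quad\omega=e^{2\pi i/n}.
$$
Fix a rigid set $E\subset\CC^*$ and a constant $N_0$. An \emph{$\eps$-arrangement} is a system of $kn$ linear forms
$$
H_{j,a}=z_0-az_j+\ell_{j,a}(y),\qquad1\le j\le n,\quad a\in E,
$$
such that $\|\ell_{j,a}\|<N_0\eps$ and the determinant of any $n+1$ of the forms has modulus greater than $\eps^{N_0}$. These are open conditions on the $\ell_{j,a}$. The line $\overline L=\{y=0\}$ meets the hyperplanes only at the $k$ vertices $z_0/x=a$. Thus $z_0/x$ identifies $L=\overline L\cap\Omega$ with $Z$.

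To get examples, change coordinates by the identity
\begin{equation}\label{change}
\sum_{s=0}^nX_sw^s=z_0(w^n-1)-\eps x(w^n+1)-2\eps\sum_{s=1}^{n-1}y_sw^s.
\end{equation}
Let $w=\omega^j+O(\eps)$ solve $w^n=(a+\eps)/(a-\eps)$. Divided by $w^n-1$, the form \eqref{change} becomes
$$
z_0-ax-(a-\eps)\sum y_sw^s=z_0-az_j+\ell_{j,a}(y),\qquad\|\ell_{j,a}\|=O(\eps).
$$
The determinants of these forms are analytic in $\eps$ at $0$. By Vandermonde's formula they do not vanish for small $\eps>0$. So for a suitable $N_0$ we obtain an $\eps$-arrangement for every small $\eps$. When $E$ is the set of $k$-th roots of unity, it is the arrangement of Theorem~\ref{main}.

We quote Theorems~8.1 and~8.2 of \cite{CE} in a weaker form, with their eigenvalues estimated by determinants.

\begin{theorem}[\textbf{Cherry--Eremenko}]\label{CEthm}
Take $2n+1$ linear forms of norm one in general position. Let $D_-$ and $D_+$ be the least and greatest moduli of the determinants of $n+1$ of them. A holomorphic map $f\colon\DD\to\PP^n$ omitting the corresponding hyperplanes satisfies
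$$
\int_{|t|<1/32}(f^\#)^2\le C_n\log\frac2{D_-},\qquad
f^\#(0)\le\frac{C_n}{D_+^2}\log\frac2{D_-}.
$$
\end{theorem}

For $a\ne b$, the forms $H_{1,a},\dots,H_{n,a},H_{1,b}$ remain independent as $\eps\to0$. We include them among the $2n+1$, and put $\Lambda=\log(1/\eps)$. Using automorphisms of $\DD$, we find that in the coordinates $z$ a disc omitting an $\eps$-arrangement satisfies
\begin{equation}\label{apriori}
\int_{|t|\le r}(f^\#)^2\le C_r\Lambda,\qquad\max_{|t|\le r}f^\#\le C_r\Lambda.
\end{equation}

Along such a disc, consider the meromorphic functions
$$
\xi_j=\frac{z_0}{z_j},\qquad\xi_{j,a}=\frac{z_0+\ell_{j,a}(y)}{z_j}.
$$
The function $\xi_{j,a}$ omits $a$. When we deal with sequences, we usually suppress the index.

\begin{lemma}[\textbf{Compactness}]\label{dichotomy}
Consider a sequence of discs $f$ omitting $\eps$-arrangements, with $\eps\to0$. There is a subsequence along which $f(0)$ converges and one of the following holds.
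\begin{itemize}
\item[(A)] We have $z_0(0)/\|z(0)\|\to0$, and $\xi_j'(0)\to0$ for every $j\ge1$ such that $|z_j(0)|/\|z(0)\|$ has a positive limit.
\item[(B)] The maps $f\colon\DD\to\PP^n$ and $\xi_j\colon\DD\to\PP^1$ converge locally uniformly. The limits of the $\xi_j$ are not identically zero and have the same zeros. Each of them either omits $E$ or is a constant in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r<1$, and choose a holomorphic lift $z$ of $f$ with $\|z\|=1$ on $|t|=r$. By \eqref{apriori}, the negative functions $\Lambda^{-1}\log\|z\|$ are Green potentials of bounded mass. The harmonic functions $\Lambda^{-1}\log|H_{j,a}(z)|$ are bounded above, and their maximum is $\Lambda^{-1}\log\|z\|+o(1)$. By Harnack's theorem we may assume that, locally uniformly in $|t|<r$,
$$
\Lambda^{-1}\log\max_a|H_{j,a}(z)|\to U_j,\qquad
\Lambda^{-1}\log\|z\|\to U=\max_jU_j .
$$
Here $U$ is finite and continuous, although some $U_j$ may be identically $-\infty$. We may also assume that $\Lambda^{-1}\log|z_0|$ tends in $L^1_{\mathrm{loc}}$ to a subharmonic function $U_0\le U$, or locally uniformly to $U_0=-\infty$.

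The quantities $\max_a|H_{j,a}(z)|$ and $|z_0|+|z_j|$ are comparable, up to an additive error $O(\eps\|z\|)$. Therefore
\begin{equation}\label{U0}
U_0\le\max\{U_j,U-1\},\qquad1\le j\le n.
\end{equation}
On compact subsets of the open set $O_j=\{U_j>U-1\}$ we have $\eps\|z\|=o(|z_0|+|z_j|)$. There $z_0$ and $z_j$ have no common zeros, and the spherical distance from $\xi_j$ to $\xi_{j,a}$ tends to zero. By Hurwitz's theorem, any non-constant limit of the $\xi_j$, or of their rescalings, omits $E$. Zalcman's lemma \cite{Zal} and Picard's theorem show that the $\xi_j$ form a normal sequence on $O_j$. In particular the Riesz mass of $\log(|z_0|^2+|z_j|^2)$ is locally bounded there. Dividing by $\Lambda$, we see that $U_j$ is harmonic on $O_j$.

The set $S=\{U_0=U\}$ is closed in $|t|<r$, by upper semicontinuity. At a point of $S$, \eqref{U0} shows that every $U_j$ equals $U$. Near that point every $U_j$ is harmonic and $U_0\le U_j$, so $U_0=U_j$ by the maximum principle. Hence $S$ is also open.

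Suppose that $S$ is empty for some $r$. Hartogs's lemma gives $|z_0|\le\eps^c\|z\|$ on a fixed neighborhood of $0$. For $j$ as in (A), \eqref{apriori} shows that $|z_j|/\|z\|$ is bounded below on a disc $|t|\le c/\Lambda$. Cauchy's estimate gives $\xi_j'(0)=O(\Lambda\eps^c)$, so (A) holds.

Otherwise, a diagonal argument with $r\to1$ makes all the $\xi_j$ converge on $\DD$, and $z_0,z_j$ eventually have no common zeros on any compact set. Suppose that some $\xi_l$ tends to $0$ identically. Then $z_0(0)/\|z(0)\|\to0$, and $z_l$ has no zeros near the origin. If the limit of $\xi_j$ is not identically zero, then the holomorphic function $z_j/z_l=\xi_l/\xi_j$ tends to zero on a small circle about the origin, and hence at the origin. So $\xi_j\to0$ for every $j$ as in (A), and (A) holds again.

If no limit vanishes identically, then Hurwitz's theorem gives the assertions about the limits in (B). Away from their zeros, the coordinates $z_j/z_0$ converge. Near such a zero, the functions $z_j/z_1$, $0\le j\le n$, are holomorphic and converge on small circles. Hence $f$ converges.
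\end{proof}

\section{A Schwarz Lemma near the Line}\label{schwarz}

Let $f$ omit an $\eps$-arrangement. A lift $z$ of $f$ near $0$ is \emph{normalized} if $\langle z(t),z(0)\rangle=1$. Then $\|z(0)\|=1$ and $\|z'(0)\|=f^\#(0)$. Let $\mathcal U$ be the class of discs whose normalized lifts satisfy
$$
\|y(0)\|+\|y'(0)\|\le d_0.
$$
The small constant $d_0$ depends only on $n$ and $E$, and will be fixed in the proof of Lemma~\ref{near}. For such discs, each $|z_0(0)|+|z_j(0)|$ is bounded below.

For $a\in E$, choose smooth functions $0\le\chi_a\le1$ with disjoint compact supports in $\CC^*$, such that $\chi_a=1$ near $a$. For $f\in\mathcal U$ and small $\eps$, define at $t=0$
\begin{gather*}
v_j=\Bigl(1-\sum_a\chi_a(\xi_j)\Bigr)V[\xi_j]+\sum_a\chi_a(\xi_j)V[\xi_{j,a}],\\
\Phi_j=\frac{v_j}2+\frac{v_1+\dots+v_n}{2n},\qquad\Phi=\max_j\Phi_j,\qquad
d=\min\Bigl\{1,\sum_{s=0}^3\|y^{(s)}(0)\|\Bigr\},\\
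Y=\sum_a\chi_a(\xi_1)\log^+\frac1{|\xi_{1,a}-a|},\qquad\kappa=e^{-\sqrt Y}.
\end{gather*}
Terms with coefficient zero are dropped, and $d$ is computed from the normalized lift. The values of these quantities at $t$ are by definition their values at $0$ for $f\circ\varphi_t$, whenever that disc is in $\mathcal U$. Thus $\Phi$ measures speed along $L$, and $d$ measures deviation from $L$. The weight $\kappa$ will keep our maximum point away from the punctures.

\begin{lemma}\label{near}
Consider a sequence of discs in $\mathcal U$, with $\eps\to0$ and $\liminf\Phi(0)\ge0$. Along a subsequence, all $v_j(0)$ tend to $0$, and $f$ converges locally uniformly either to a universal covering of $L$ or to a constant in $\overline L\setminus L$.
\end{lemma}

\begin{proof}
In case (A) of Lemma~\ref{dichotomy}, all $|z_j(0)|$ with $j\ge1$ are bounded below, because $y(0)$ is small. Then all $v_j(0)\to-\infty$, contrary to the hypothesis. So (B) holds.

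Fix $r<1$. Eventually either $\xi_j$, or $\xi_{j,a}$ in case $\xi_j\to a\in E$, maps $|t|<r$ into $Z$. The Schwarz lemma gives $\limsup v_j(0)\le0$. Every $v_j$ enters $\Phi$ with a positive weight, so all $v_j(0)\to0$. Therefore the limit of each $\xi_j$ is a universal covering or a constant in $E$. Since the limits have the same zeros, they are all of the same kind. As $E$ is rigid, in both cases they satisfy $\xi_j=c_j\xi_1$, with $c_j$ in the finite set $\{a/b:a,b\in E\}$.

For the normalized lift of the limit we thus have $z_1-z_j=(1-1/c_j)z_1$. Moreover $|z_1(0)|+|z_1'(0)|\ge c(n,E)$. Indeed, if $z_1(0)$ is small, then $\xi_1(0)$ is near $\infty\in Z$, where the spherical derivative of a universal covering at $t=0$ is bounded below. For small $d_0$ this forces all $c_j=1$.
\end{proof}

\begin{prop}[\textbf{Schwarz lemma}]\label{key}
There are $\eta,\eps_0>0$, depending only on $n$, $E$ and $N_0$, such that for every $\eps$-arrangement with $\eps<\eps_0$ and every $f\in\mathcal U$,
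$$
\Phi(0)+\eta\,\kappa(0)d(0)\le0.
$$
If $\Phi(0)=0$, then $f$ is a universal covering of $L$.
\end{prop}

\begin{proof}
Suppose that no $\eta$ and $\eps_0$ give the inequality. Then there is a sequence of $\eps$-arrangements, and a sequence $\eta\to0$, such that $\eps/\eta\to0$ and
$$
m=\sup_{f\in\mathcal U}\bigl(\Phi(0)+\eta\kappa(0)d(0)\bigr)>0.
$$
By Lemma~\ref{near}, $m\to0$; in particular $m$ is eventually finite. Choose discs that attain $(1-o(1))m$, and pass to a subsequence as in that lemma. We may assume that $\Phi(0)=\Phi_l(0)$ for a fixed $l$. Put $h=m-\Phi_l$.

\emph{A differential inequality.} What follows holds eventually on each disc $|t|\le r<1$, with constants depending on $r$. Choose lifts that converge to a lift of the limit map. Then $y\to0$, the discs $f\circ\varphi_t$ belong to $\mathcal U$, and
\begin{equation}\label{dcomp}
d\asymp\sum_{s=0}^3\|y^{(s)}\|.
\end{equation}
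The definition of $m$ gives
\begin{equation}\label{lower}
h\ge\eta\kappa d,\qquad h\ge\Phi_j-\Phi_l=\tfrac12(v_j-v_l).
\end{equation}

If the limit is the puncture $a$, then $v_j=V[\xi_{j,a}]$. If the limit is a covering, then $\xi_j$ stays in a compact part of $Z$, and its spherical derivative and $\kappa$ are bounded below. Since $\xi_{j,a}-\xi_j=\ell_{j,a}(y)/z_j$, the function $v_j-V[\xi_j]$ and its derivatives of order at most two are then $O(\eps d)$. In both cases \eqref{liouville} yields
$$
\Delta v_j\ge2v_j-C\eps\kappa d\ge2v_j-h.
$$
Therefore
\begin{equation}\label{hineq}
\Delta h\le3h-2m.
\end{equation}

Lemma~\ref{super} gives $m\le Ch(0)$, while our choice of discs gives $h(0)\le o(m)+\eta\kappa(0)d(0)$. Hence $0<h(0)\le2\eta\kappa(0)d(0)$. By the same lemma and \eqref{lower}, for $s\le r$,
\begin{equation}\label{means}
\int_0^{2\pi}h(se^{i\vartheta})\,d\vartheta\le C\eta\,d(0),\qquad
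\int_0^{2\pi}(\kappa d)(se^{i\vartheta})\,d\vartheta\le C\kappa(0)d(0).
\end{equation}

\emph{The limit is not a puncture.} If it is, then $Y=-\log|\xi_{1,a}-a|$ is positive and harmonic, and $Y(0)\to\infty$. From $v_1(0)\to0$ and \eqref{cusp} we get $|\nabla Y(0)|/Y(0)\to2$. So a subsequence of $Y/Y(0)$ tends to a non-constant positive harmonic function. By strict concavity, the mean of $\sqrt Y$ over $|t|=1/2$ is at most $(1-c)\sqrt{Y(0)}$. The logarithm of the right side of \eqref{dcomp} is subharmonic. Hence the mean of $\log(\kappa d)$ over this circle is at least
$$
\log(\kappa(0)d(0))+c\sqrt{Y(0)}-C.
$$
By Jensen's inequality, this contradicts \eqref{means}.

\emph{The limit is not a covering.} If it is, then $\kappa$ is bounded below on compact sets. By \eqref{means} and \eqref{dcomp}, a subsequence of $y/d(0)$ converges locally uniformly in $\DD$, and the limit has a non-zero $3$-jet at $0$.

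The $\xi_j$ have a common locally univalent limit. So on compact sets we can write $\xi_j=\xi_l\circ B_j$, with $B_j$ holomorphic and tending to the identity. Then
$$
\beta_j=\lim\frac{B_j(t)-t}{d(0)}
=\lim\frac{z_0}{z_0'z_l-z_0z_l'}\cdot\frac{z_l-z_j}{d(0)}
$$
is holomorphic in $\DD$. The $\beta_j$ do not all vanish identically, and each vanishes at the infinitely many zeros of the limit of $z_0$. We have
$$
V[\xi_j]=V[\xi_l]\circ B_j+\log\frac{|B_j'|(1-|t|^2)}{1-|B_j|^2}.
$$
Also $V[\xi_l]\to0$ in $C^1$, and $v_j-V[\xi_j]=o(d(0))$. Consequently
$$
\frac{v_j-v_l}{d(0)}\longrightarrow\re\left(\beta_j'+\frac{2\bar t\beta_j}{1-|t|^2}\right)
$$
locally uniformly. Since $\eta\to0$, \eqref{lower} and \eqref{means} show that the limit is non-positive. By Lemma~\ref{field}, every $\beta_j$ vanishes. This contradiction proves the inequality.

\emph{The case of equality.} Now fix $\eta$ for which the inequality holds, and take any sequence in $\mathcal U$ with $\eps\to0$ and $\Phi(0)=0$. Along a subsequence, \eqref{lower} and \eqref{hineq} hold with $m=0$ and $h(0)=0$. By Lemma~\ref{super}, eventually $h$, and hence $d$, vanishes near $0$. So $f$ maps into $L$, and it is a covering by the Schwarz lemma. The last assertion follows after decreasing $\eps_0$.
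\end{proof}

\begin{proof}[Proof of Theorem~\ref{geodesic}]
By Lemma~\ref{rigid} we may write $Z=\PP^1\setminus E$ with $E$ rigid. Take any $\eps$-arrangement with $\eps<\eps_0$; we saw that these form a non-empty open set. A disc tangent to $L$ at $0$ has $y(0)=y'(0)=0$. It therefore lies in $\mathcal U$, and $\Phi(0)=\log F_L(f'(0))$. Proposition~\ref{key} gives $F_L\le F_\Omega$. The opposite inequality holds because $L\subset\Omega$.
\end{proof}

\section{Enlarging a Disc at a Puncture}\label{enlarge}

If a puncture is not a vertex, the hyperplanes through it intersect in a space of positive dimension. To prove Theorem~\ref{obstruction}, we let a small part of the uniformizing disc travel close to that space. This increases the norm of the lift, and so makes room to extend the disc.

Let $J$ index the hyperplanes through the image of the given puncture, and let $S\subset\CC^{n+1}$ be their common kernel. Then $\dim S\ge2$. The puncture determines a covering $\DD\setminus\{0\}\to\Sigma$. Its composite with $\iota$ extends over $0$ and lifts to a map $\gamma\colon\DD\to\CC^{n+1}\setminus\{0\}$. Write
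$$
H_j(\gamma(Q))=Q^{m_j}\gamma_j(Q),
$$
where $\gamma_j$ has no zeros, and $m_j>0$ exactly for $j\in J$. Put $m=\max m_j$.

\begin{lemma}\label{modular}
There are an integer $\alpha\ge1$ and a holomorphic function $\mu$ in $\DD$ such that $\mu(0)=1$ and $|\mu(Q)|\le C(1-|Q|)^{-\alpha}\min_j|\gamma_j(Q)|$.
\end{lemma}

\begin{proof}
The surface $\Sigma$ is hyperbolic, because $\Omega$ is. Given $M$, the Riemann--Roch theorem therefore provides, for large $\alpha$, a non-zero holomorphic $\alpha$-differential on $\Sigma$ with poles of order at most $\alpha-M$ at the punctures. If $M$ is large, its hyperbolic norm is at most $C\min_j|H_j/H_1|\circ\iota$. Its pull-back $\mu_0(Q)(dQ/Q)^\alpha$ has norm $|\mu_0|(\log(1/|Q|))^\alpha$. Divide $\mu_0H_1(\gamma)$ by its leading Taylor term at $0$.
\end{proof}

We need two more objects. Uniformizing a punctured line in $\PP(S)$ gives a map $g\colon\DD\to S$ with $g(0)=\gamma(0)$ and $H_j(g)\ne0$ for $j\notin J$. We scale $g$ so that one of these $H_j(g)$ is constant. Then $\|g\|\ge c$, and $T(r,g)\to\infty$ by Lemma~\ref{growth}.

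Next, for $j\in J$ there are continuous maps $e_j\colon\PP(S)\to\CC^{n+1}$ with
$$
H_l(e_j)=\delta_{lj}\quad(l\in J),\qquad
|H_l(e_j(z))|\le C\frac{|H_l(z)|}{\|z\|}\quad(l\notin J).
$$
Indeed, the forms vanishing at a given point are independent, so constant vectors work locally. A partition of unity patches them together.

For $Q,\sigma\in\CC$, $w\in\DD$, and vectors $W=(W_j)_{j\in J}$ with $H_l(W_j)=\delta_{lj}$ for $l\in J$, put
$$
\Psi(Q,\sigma,w,W)=\gamma(\sigma Q)+\mu(\sigma Q)
\Bigl[g(w)-g(0)+\sum_{j\in J}(1-\sigma^{m_j})Q^{m_j}\gamma_j(0)W_j\Bigr].
$$
Call $(Q,\sigma,w,W)$ \emph{good} if $|\sigma Q|<1$ and $Q^{-m_j}H_j(\Psi)\ne0$ for all $j$. For $j\in J$ the last expression means
\begin{equation}\label{quot}
\sigma^{m_j}\gamma_j(\sigma Q)+(1-\sigma^{m_j})\mu(\sigma Q)\gamma_j(0).
\end{equation}
Being good is an open condition, and for $Q\ne0$ it implies $[\Psi]\in\Omega$. Put $e=(e_j)$ and $M=2+\max\|e\|$. The following quadruples are good.
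\begin{itemize}
\item[(i)] Those with $Q=0$.
\item[(ii)] Those with $\sigma=0$, $W=e(g(w))$ and $|Q|\le c_1\|g(w)\|^{1/m}$.
\item[(iii)] Those with $|Q|<1$, $\|W\|\le M$ and $|1-\sigma|+|w|\le c_2(1-|Q|)^\alpha$.
\end{itemize}
Here $c_1,c_2$ are small positive constants. Case (i) is immediate. In case (ii) we have $\Psi=g(w)+\sum Q^{m_j}\gamma_j(0)e_j$, and we use the bounds on $e_j$ and $\|g\|\ge c$. In case (iii), Lemma~\ref{modular} shows that $Q^{-m_j}H_j(\Psi)/\gamma_j(\sigma Q)$ is close to $1$.

\begin{proof}[Proof of Theorem~\ref{obstruction}]
\emph{Data on the circle.} Write $\zeta=e^{is}$, and put
$$
\varpi(s)=\sum_{l\in\mathbf Z}(s+2\pi l)^{-4},\qquad p=4\alpha+1.
$$
Let $I$ be the closed left half of the circle. Choose $r<1$ so that the mean of $\log(c_1\|g\|^{1/m})$ over $|w|=r$ exceeds $1$. By (i) and compactness, there is $B>0$ such that every quadruple with $|Q|\le e^{-B}$, $0\le\sigma\le1$, $|w|\le r$ and $\|W\|\le M$ is good. Choose a closed arc $I'\not\ni1$ with $I$ in its interior, and $b_0>0$, such that
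$$
B\int_{I'\setminus I}\varpi\,ds+b_0\int_0^{2\pi}|\zeta-1|^4\varpi\,ds<\int_I\varpi\,ds.
$$
Then take $\beta>0$ with $2\beta|\zeta-1|^p\le c_2(1-e^{-b_0|\zeta-1|^4})^\alpha$ on the circle.

Let $w_1$ be an outer function, with smooth positive boundary modulus, such that $|w_1|\le\beta$ off $I'$ and such that $w=(\zeta-1)^pw_1$ satisfies $|w|\le r$, with equality on $I$. By averaging over rotations, we may multiply $w_1$ by a unimodular constant so that
$$
\int_I\log(c_1\|g(w)\|^{1/m})\,\varpi\,ds>\int_I\varpi\,ds.
$$
Hence there is a smooth real function $b$ on the circle such that
$$
b\ge-\log(c_1\|g(w)\|^{1/m})\ \text{on }I,\quad
b\ge B\ \text{on }I'\setminus I,\quad
b\ge b_0|\zeta-1|^4\ \text{off }I',
$$
with equality in the last condition near $\zeta=1$, and such that
\begin{equation}\label{gain}
\int_0^{2\pi}b\,\varpi\,ds<0.
\end{equation}

Take a continuous function $0\le\sigma\le1$ equal to $0$ on $I$ and to $1$ off $I'$. Write $\sigma=1-(\zeta-1)^p\sigma_1$, and let $W=e(g(w))$. By (ii) and the choice of $B$, these data are good for $\zeta\in I'$ and $|Q|\le e^{-b(\zeta)}$. Now replace $\sigma_1$ and $W$ by Laurent polynomials, keeping $H_l(W_j)=\delta_{lj}$ for $l\in J$. If the approximation is close, the data stay good on this compact set, $\|W\|<M$ on the circle, and $|\sigma_1|\le\beta$ off $I'$. By (iii), they are then good for all $\zeta\ne1$ on the circle and $|Q|\le e^{-b(\zeta)}$.

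\emph{The new discs.} Let $\psi$ be holomorphic in $\DD$ and smooth up to the boundary, with $\re\psi=b$ on the circle and $\psi(1)=0$. Given points $\zeta_N=1+O(1/N)$, set
$$
Q_N=\zeta^Ne^{-\psi-N^{-4}},\qquad
\sigma_N=1-(\zeta-\zeta_N)^p\sigma_1,\qquad
w_N=(\zeta-\zeta_N)^pw_1.
$$
We claim that, for large $N$, the quadruple $(Q_N,\sigma_N,w_N,W)$ is good throughout $0<|\zeta|<1$.

Near $\zeta=1$, put $\delta=|\zeta-1|+1/N$. Then
$$
\log\frac1{|Q_N|}\ge(N-C)(1-|\zeta|)+b_0\left|\frac{\zeta}{|\zeta|}-1\right|^4+N^{-4}\ge c\delta^4,
$$
while $|1-\sigma_N|+|w_N|\le C\delta^{4\alpha+1}$. So (iii) applies in a fixed neighborhood of $1$. In a fixed neighborhood of the rest of the circle, the claim follows from compactness and $|Q_N|\le e^{-\re\psi}$. What remains lies in a set $0<|\zeta|\le r_1<1$. There $\zeta^{-s}Q_N\to0$ uniformly for each fixed $s$. Hence $\Psi\to g(w)$, and \eqref{quot} tends to $\gamma_j(0)$, both uniformly. This proves the claim.

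Thus $f_N=[\Psi(Q_N,\sigma_N,w_N,W)]$, with $\zeta=e^{i\tau/N}$, maps the half-plane $\im\tau>0$ into $\Omega$.

\emph{Their derivatives.} We have $Q_N=e^{iT_N(\tau)}$, where
$$
T_N(\tau)=\tau+\phi(\tau/N)+iN^{-4},\qquad\phi(s)=i\psi(e^{is}).
$$
On the real axis $\im\phi=b=O(s^4)$. So $\phi(s)=\phi_1s+\phi_2s^2+\phi_3s^3+O(|s|^4)$ with real coefficients. By the Schwarz formula,
$$
\phi(s)=\frac1{2\pi}\int_0^{2\pi}b(e^{i\vartheta})\cot\frac{\vartheta-s}2\,d\vartheta+\text{const}.
$$
Differentiate three times and let $s\to0$ along the imaginary axis. By \eqref{gain}, this gives $\phi_3=\pi^{-1}\int b\varpi\,ds<0$.

Fix $\tau_0$ in the half-plane. Let $\mathbf v$ be the image of $\partial/\partial\tau$ at $\tau_0$ under the universal covering of $\Sigma$ given by $Q=e^{i\tau}$. Then $F_\Sigma(\mathbf v)=1/(2\im\tau_0)$, and every tangent vector of $\Sigma$ is a multiple of such a vector. Choose $\tau_N\to\tau_0$ with $T_N(\tau_N)=\tau_0$, and take $\zeta_N=e^{i\tau_N/N}$. At $\tau_N$, the map $f_N$ has the same $1$-jet as $[\gamma(Q_N)]$. Therefore
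$$
F_\Omega(\iota_*\mathbf v)\le\frac1{2|T_N'(\tau_N)|\im\tau_N}.
$$
Finally, the expansion of $\phi$ gives
$$
\im\tau_N\,\re T_N'(\tau_N)-\im\tau_0=-2\phi_3(\im\tau_N)^3N^{-3}+O(N^{-4}),
$$
which is positive for large $N$.
\end{proof}

\section{Sharp Landau Theorems}\label{landau}

By Proposition~\ref{key}, a disc that deviates from $L$ by $d$ loses speed of order $d$. In the Fubini-Study metric it can gain only $O(d^2)$. This is why the maximum is attained exactly on $L$.

\begin{proof}[Proof of Theorem~\ref{main}]
Use the coordinates \eqref{change}, with $E$ the set of $k$-th roots of unity, and put $\mathbf x=(x,\sqrt2\,y)$. Then $\sum|X_s|^2=2(|z_0|^2+\eps^2\|\mathbf x\|^2)$. So the derivative in the theorem, which refers to the coordinates $X_s$, is given by
\begin{equation}\label{FS}
\eps f^\#=\frac{\bigl(\|z_0'\mathbf x-z_0\mathbf x'\|^2+\eps^2\|\mathbf x\wedge\mathbf x'\|^2\bigr)^{1/2}}
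{|z_0/\eps|^2+\|\mathbf x\|^2}.
\end{equation}
The point $[1:0:\dots:0:1]$ is $z_0=0$, $y=0$. By Lemma~\ref{rigid}, the coverings named in the theorem have $\eps f^\#(0)=R_k$. Now take any sequence of discs with $\eps\to0$ and $\eps f^\#(0)\ge R_k$. It suffices to show that a subsequence consists of such coverings.

Normalized lifts have $\|z'(0)\|\le C\Lambda$, by \eqref{apriori}. So at $t=0$,
\begin{equation}\label{large}
R_k\bigl(|z_0/\eps|^2+\|\mathbf x\|^2\bigr)\le|z_0'|\,\|\mathbf x\|+C\Lambda(|z_0|+\eps).
\end{equation}
It follows that $z_0(0)=O(\eps\sqrt\Lambda)$. Hence the last term tends to zero, and $\|\mathbf x(0)\|$ and $|z_0'(0)|$ are bounded below. For an index $j$ with $|z_j(0)|$ bounded below, $\xi_j'(0)=z_0'(0)/z_j(0)+o(1)$. This excludes case (A) of Lemma~\ref{dichotomy}. So we may assume (B), and then \eqref{large} improves to $z_0(0)=O(\eps)$.

The limits of the $\xi_j$ vanish at $0$ and omit $E$. For the limit map, \eqref{large} and the Schwarz lemma give, at $t=0$,
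$$
|x|^2+2\|y\|^2\le\frac{|z_0'|^2}{R_k^2}\le\min_{j\ge1}|z_j|^2\le\frac1n\sum_{j=1}^n|z_j|^2=|x|^2+\|y\|^2.
$$
Thus $y(0)=0$, and the limits of the $\xi_j$ have the same derivative at $0$, of modulus $R_k$. They are therefore one and the same covering. Hence eventually $f\in\mathcal U$ and $\kappa(0)=1$, and $d=d(0)\to0$.

Now use the lift with $x=1$, write $\xi=z_0$, and evaluate everything at $t=0$. We have $\|y\|+\|y'\|\le Cd$, so \eqref{FS} gives
$$
\log(\eps f^\#)\le\log|\xi'|-\log(1+|\xi/\eps|^2)+Cd^2.
$$
Each $v_j=V[\xi/z_j]$ is the same smooth function of $\xi,\xi',z_j,z_j'$. Since $\sum_{j\ge1}(z_j-1)$ vanishes identically, the terms linear in $y,y'$ cancel in the average of the $v_j$. By Lemma~\ref{rigid},
$$
\Phi\ge\frac1n\sum_jv_j=V[\xi]+O(d^2)\ge\log\frac{|\xi'|}{R_k}-C|\xi|^2-Cd^2.
$$
Combining the two inequalities,
$$
0\le\Phi+Cd^2+C|\xi|^2-\log(1+|\xi/\eps|^2).
$$
Here $\Phi\le-\eta d$ by Proposition~\ref{key}, while $d\to0$ and $\xi=O(\eps)$. So eventually $d=0$, $\xi=0$ and $\Phi=0$. The last assertion of Proposition~\ref{key} completes the proof.
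\end{proof}

\begin{proof}[Proof of Corollary~\ref{divides}]
If $n$ divides $q$, apply Theorem~\ref{geodesic}. Conversely, a line containing an extremal disc meets the hyperplanes only at vertices, by Theorem~\ref{obstruction}. Each hyperplane meets the line once, so the hyperplanes fall into groups of $n$.
\end{proof}

For Theorem~\ref{twoterm} we need Carleson's corona theorem with bounds \cite[Ch.~VIII]{Gar}. It says that if finitely many holomorphic functions in a disc satisfy $\delta\le\max|P_I|\le1$, then $\sum P_IB_I=1$ for some holomorphic $B_I$ with $|B_I|\le C\delta^{-C}$. The constant $C$ depends only on the number of functions.

\begin{proof}[Proof of Theorem~\ref{twoterm}]
By Dufresnoy's theorem, discs in $\Omega$ and the maps $g$ in the definition of $\theta$ satisfy
\begin{equation}\label{lap}
0\le\Delta\log\|f\|\le C_0,\qquad0\le\Delta\log\|g\|\le C_0.
\end{equation}
Hence $\theta\le C_0$. Take two vertices on $H_1$ that have no other hyperplane in common. The line through them meets $H_2,\dots,H_q$ in at most $q-2n+3$ points. Lemma~\ref{growth} gives $\theta\ge1/(q-2n+1)$. If $n=2$, then $H_1$ is a line with $q-1$ punctures, and the same lemma gives equality.

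\emph{The upper bound.} Fix a small $\delta>0$, and choose $r_0$ so that $T(r_0,g)\le(\theta+\delta)A(r_0)$ for all $g$. The discs in $\Omega$ form a normal family of maps to $\PP^n$. A limit of discs with $u(0)\to\infty$ lies in $H_1$, and it either omits or lies in each other hyperplane. By shrinking the disc and adding a small generic constant vector of $H_1$, we approximate such a limit by maps $g$. So there is $u_0$ such that
$$
T(r_0,f)\le(\theta+2\delta)A(r_0)\qquad\text{whenever }u(0)\ge u_0.
$$

Let $U(t)$ be the average of $u\circ\varphi_t$ against the probability measure proportional to $\log^+(r_0/|s|)$ times hyperbolic area. This averaging commutes with $\Delta$, so Jensen's formula gives
$$
\Delta U(t)=\frac{T(r_0,f\circ\varphi_t)}{A(r_0)}.
$$
The function $U-u$ lies between $0$ and $C_\delta$, and its Laplacian is bounded. So its gradient at $0$ is at most $C_\delta$.

Let $u(0)$ be large, and define $r_1<r$ by $1-r=1/u(0)$ and $1-r_1=u(0)^{\delta-1}$. Apply Harnack's inequality to the least harmonic majorant of $u$ in $|t|<r$. With \eqref{lap} this gives
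$$
u(t)\ge\tfrac12u(0)(r-|t|)-C_0A(r)\ge u_0\qquad\text{for }|t|\le r_1.
$$
Thus $\Delta U\le\theta+2\delta$ on $|t|\le r_1$, and $0\le\Delta U\le C_0$ everywhere. Let $P$ be the radial function that vanishes on $|t|=r$, with $-\Delta P=\theta+2\delta$ for $|t|<r_1$ and $-\Delta P=C_0$ for $r_1<|t|<r$. Then
$$
P(0)\le(\theta+2\delta)A(r)+C_0(A(r)-A(r_1))\le(\theta+C\delta)\log u(0)+C.
$$

The function $U+P$ is non-negative and superharmonic in $|t|<r$, and its Laplacian is bounded. Write it as a positive harmonic function plus a Green potential. The gradient of the harmonic part at $0$ is at most $2/r$ times its value. The Green function with pole $s$ has value $\log(r/|s|)$ at $0$, and its gradient there has modulus
$$
\frac1{|s|}-\frac{|s|}{r^2}=\frac2r\log\frac r{|s|}+O\Bigl(\frac{(r-|s|)^3}{|s|}\Bigr).
$$
The error has bounded integral against hyperbolic area. Since $\nabla P(0)=0$, we obtain $|\nabla U(0)|\le\frac2r(U(0)+P(0))+C$. Therefore
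$$
|\nabla u(0)|\le2u(0)+(2\theta+C\delta)\log u(0)+C_\delta.
$$

\emph{Sharpness.} Take $r=1-h$ with $h\to0$, and maps $g$ with $T(r,g)\ge(\theta-\delta)\log(1/h)$. Choose lifts with $\|g\|=1$ on $|t|=1-h/2$. By \eqref{lap},
$$
-C_0\bigl(A(1-h/2)-A(|t|)\bigr)\le\log\|g(t)\|\le0
$$
inside that circle. Pass to the variable $\zeta=t/r$. Then $\|g\|\ge h^C$ throughout. On $|\zeta|=1$ we have $\|g\|\ge c$ and $\|g^{(s)}\|\le C_sh^{-s}$. Moreover
\begin{equation}\label{small}
-\log\|g(0)\|\ge(\theta-\delta)\log(1/h).
\end{equation}

For each $n$-element set $I\subset\{2,\dots,q\}$, let $P_I$ be the product of the $H_j(g)$ with $j\ge2$ and $j\notin I$. Define $e_I$ by $H_1(e_I)=1$ and $H_j(e_I)=0$ for $j\in I$. General position gives $\max|P_I|\asymp\|g\|^{q-n-1}$. By the corona theorem, $\sum P_IB_I=1$ with $|B_I|\le h^{-C}$.

On the unit circle, the functions $\overline{P_I}/\sum_{I'}|P_{I'}|^2$ have derivatives of order $s$ bounded by $C_sh^{-s}$. Their Fourier sums $\phi_I$ of degree $N=\lceil h^{-1-\delta}\rceil$ therefore approximate them to within any fixed power of $h$. Put
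$$
\phi_I^*=\phi_I+B_I\Bigl(1-\sum_{I'}P_{I'}\phi_{I'}\Bigr),\qquad
f=g+c\,\zeta^N\sum_IP_I\phi_I^*e_I.
$$
The $\phi_I^*$ are uniformly bounded on the circle, $\zeta^N\phi_I^*$ is holomorphic, and $\sum P_I\phi_I^*=1$. Hence $H_1(f)=c\zeta^N$. For $j\ge2$, only the sets $I$ not containing $j$ contribute to $H_j(f-g)$, and for them $H_j(g)$ is a factor of $P_I$. So for a small fixed $c$ we have $|H_j(f)/H_j(g)-1|\le1/2$ on the circle, and hence inside it. Thus $f$ maps the punctured disc into $\Omega$, and $\|f\|\asymp\|g\|$.

Let $M(s)$ be the mean of $u$ over $|\zeta|=e^{-s}$. By \eqref{lap},
$$
M(s)=Ns+\log\|g(0)\|+O(1),\qquad1\le s\le2.
$$
So $M'(s)\ge N-C$ for some $s\in[1,2]$. Compose $f$ with the universal coverings of the punctured disc centered at the points of $|\zeta|=e^{-s}$. The resulting discs have $|\nabla u(0)|\ge2s\,\partial u/\partial s$. By averaging and \eqref{small}, one of them satisfies
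$$
|\nabla u(0)|-2u(0)\ge2sM'(s)-2M(s)\ge2(\theta-\delta)\log(1/h)-C.
$$
For these discs $u(0)\to\infty$, because $u\ge0$ and \eqref{lap} bound $\nabla u(0)$ when $u(0)$ is bounded. On the other hand $u(0)\le2N+C$, so $\log u(0)\le(1+\delta)\log(1/h)+C$. The coefficient of $\log u(0)$ must therefore be at least $2(\theta-\delta)/(1+\delta)$. Now let $\delta\to0$.
\end{proof}

\end{document}
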